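\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\uP}{e^{i\mathbf u\cdot\mathbf P}}
\newcommand{\tf}{\mathfrak{t}}
\def\half{\tfrac12}
\def\sumstar{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Weighted central limit theorems without GRH]{Simultaneous non-vanishing of Dirichlet $L$--functions: Weighted central limit theorems without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Generalized Riemann Hypothesis, Bui, Florea and Milinovich proved a weighted central limit theorem for four central values $L(1/2,\chi\chi_j)$, with $\chi$ varying modulo a prime $q$. We prove it without that hypothesis, with the same weight and a smaller error term, for every large prime $q$, every $\chi_1$, and all but $O((\log\log q)^6)$ choices of $(\chi_2,\chi_3,\chi_4)$. For all but a bounded number of choices, the four values are simultaneously large for a positive proportion of $\chi$. We also prove a version for any fixed number of $L$--functions.
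\end{abstract}

\maketitle

\section{Introduction}

No Dirichlet $L$--function is expected to vanish at $s=1/2$. Iwaniec and Sarnak \cite{IS} confirmed this for a proportion $1/3-\varepsilon$ of the primitive characters to a large modulus $q$; see \cite{DP} for recent progress. Less is known about several central values at once. For $q$ prime, Zacharias \cite{Z2} showed that three twists $L(1/2,\chi\chi_j)$ are simultaneously nonzero for a positive proportion of $\chi\pmod q$. Bui, Florea and Milinovich \cite{BFM1} obtained a positive proportion for four twists under the Generalized Riemann Hypothesis (GRH). Without GRH they found $\gg q^{1/3-\varepsilon}$ such characters, for fixed $\chi_j$.

By analogy with Selberg's central limit theorem \cite{S}, the values $\log|L(1/2,\chi\chi_j)|$ should behave like independent Gaussians of variance $\frac12\log\log q$ (see \cite{KS}). Possible central zeros put this out of reach. Bui, Evans, Lester and Pratt \cite{BELP}, building on Radziwi\l\l\ and Soundararajan \cite{RS1}, avoided the difficulty by weighting each character with its mollified central values. In \cite{BFM2}, Bui, Florea and Milinovich proved a weighted theorem of this kind for four twists, again under GRH.

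In this paper we remove GRH from that theorem, for every large prime $q$, apart from very few choices of the twisting characters. We also go from four $L$--functions to any fixed number.

Throughout, $q$ is a large prime, $\sum^*$ denotes a sum over the $\varphi^*(q)=q-2$ primitive characters modulo $q$, and $\Psi$ is the set of all primitive characters of conductor at most $q^{1/300}$. To a function $F$ of $\chi$ we attach the complex measure
\[
\mu_F(S)=\sum_{\chi\in S}F(\chi)\Big/\sumstar_{\chi\pmod q}F(\chi).
\]

We use the mollifier of \cite{BFM1,BFM2}. Put $\beta_k=e^k(\log\log q)^{-5}$ and $q_k=q^{\beta_k}$, and let $K$ be the largest integer with $\beta_K<10^{-25}$ (any smaller constant would also do). Let $I_0=(1,q_0]$, $I_k=(q_{k-1},q_k]$ and $\ell_k=2\big[2^{-1/4}[1/(8\beta_k)]^{3/4}\big]$. Let $a(n)$ be completely multiplicative, with $a(p)=0$ for $p>q_K$ and
\[
a(p)=\Big(1-\frac{\log p}{\log q_K}\Big)p^{-\lambda/\log q_K}\qquad(p\le q_K),
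\]
where $\lambda>0$ satisfies $e^{-\lambda}=\lambda+\lambda^2/2$. For $\psi\in\Psi$, define
\[
M_{k,\psi}(\chi)=\sum_{\substack{p|n\Rightarrow p\in I_k\\ \Omega(n)\le\ell_k}}\frac{\chi\psi(n)\mu(n)a(n)}{\sqrt n},\qquad
M_\psi=\prod_{k=0}^KM_{k,\psi},\qquad N_\psi(\chi)=L(\half,\chi\psi)M_\psi(\chi).
\]

Call $(\chi_1,\ldots,\chi_4)$ \emph{admissible} if the $\chi_j$ are distinct even primitive characters whose conductors $D_j$ are square-free, pairwise co-prime, and satisfy $D_j^{272}\ll q^{11/16-1/2000}$. This is the setting of \cite{BFM2}, where the weight is
\[
F=N_{\chi_1}N_{\chi_2}\overline{N_{\chi_3}N_{\chi_4}}.
\]
Given $\chi_1,\ldots,\chi_r$ and a product of intervals $U=U_1\times\cdots\times U_r$, let $\mathcal S(U)$ be the set of primitive $\chi\pmod q$ such that
\[
L(\half,\chi\chi_j)\ne0\qquad\text{and}\qquad\frac{\log|L(\half,\chi\chi_j)|}{\sqrt{\half\log\log q}}\in U_j\qquad(j=1,\ldots,r).
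\]
Write $\gamma(U)=(2\pi)^{-r/2}\int_Ue^{-\sum x_j^2/2}\,dx_1\cdots dx_r$. Our main result is the following.

\begin{theorem}\label{thm:four}
Let $\chi_1\in\Psi$ and $(\log\log q)^{-1/2}\le\eta\le1$. There is a set $\mathcal X$ of $O(\eta^{-4})$ characters, depending only on $q$, $\chi_1$ and $\eta$, with the following property. If $(\chi_1,\ldots,\chi_4)$ is admissible and at least one of $\chi_2,\chi_3,\chi_4$ lies outside $\mathcal X$, then, uniformly in $U$,
\[
\mu_F(\mathcal S(U))=\gamma(U)+O\Big(\eta+\frac{\log\log\log q}{\sqrt{\log\log q}}\Big).
\]
Under GRH one may take $\mathcal X$ to be empty.
\end{theorem}

Take $\eta=(\log\log q)^{-1/2}$. A given $\chi_1$ then begins only $O((\log\log q)^6)$ exceptional quadruples, while the number of quadruples available is a power of $q$. Under GRH we recover \cite[Theorem 1.1]{BFM2}, with $\log\log\log q$ in place of the factor $(\log\log q)^\varepsilon$ in its error term. A fixed value of $\eta$ gives the next result.

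\begin{corollary}\label{cor:four}
Fix $c>0$. For every large prime $q$ and every $\chi_1$, the following holds for all but $O_c(1)$ admissible quadruples $(\chi_1,\ldots,\chi_4)$. There are $\gg_cq$ characters $\chi\pmod q$ with
\[
|L(\half,\chi\chi_j)|>\exp\big(c\sqrt{\log\log q}\big)\qquad(j=1,\ldots,4),
\]
and $\gg_cq$ characters $\chi\pmod q$ with
\[
0<|L(\half,\chi\chi_j)|<\exp\big(-c\sqrt{\log\log q}\big)\qquad(j=1,\ldots,4).
\]
\end{corollary}

For more than four $L$--functions we truncate the weight, and allow a few exceptions each time a character is added. No parity or co-primality conditions are needed.

\begin{theorem}\label{thm:many}
Fix $r\ge1$. To each $(\chi_1,\ldots,\chi_j)\in\Psi^j$ with $1\le j<r$ one can attach a set $\mathcal X_q(\chi_1,\ldots,\chi_j)$ of at most $(\log\log q)^{O_r(1)}$ characters so that the following holds. Suppose that $\chi_1,\ldots,\chi_r\in\Psi$ and $\chi_{j+1}\notin\mathcal X_q(\chi_1,\ldots,\chi_j)$ for $1\le j<r$. Let
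\[
G=\prod_{j=1}^rN_{\chi_j}\one_{|N_{\chi_j}|\le\log\log q}.
\]
Then $\sum^*G(\chi)\sim q$, $\sum^*|G(\chi)|^2\ll_rq$, and, uniformly in $U$,
\[
\mu_G(\mathcal S(U))=\gamma(U)+O_r\Big(\frac{\log\log\log q}{\sqrt{\log\log q}}\Big).
\]
\end{theorem}

This gives an unweighted lower bound of the conjectured order, of the type that Radziwi\l\l\ and Soundararajan \cite{RS2} proved under GRH for a single $L$--function.

\begin{corollary}\label{cor:many}
In the setting of Theorem \ref{thm:many} we have $|\mathcal S(U)|\gg_rq\,\gamma(U)$, provided that $\gamma(U)\ge C_r\log\log\log q/\sqrt{\log\log q}$ for a suitable constant $C_r$.
\end{corollary}

We have not been able to show without GRH that the exceptional sets are empty. They may depend on $q$, so our results do not settle the case of one prescribed quadruple.

The main use of GRH in \cite{BFM2} is to bound high moments of $N_\psi$. Unconditionally only the fourth moment is accessible, and this bounds $F$ in $L^1$ and no better. The mean of $F$ could therefore come from a sparse set of $\chi$ on which all four factors are large. We do not try to bound a higher moment. Instead we construct majorants $Y_\psi$ of $|N_\psi|^2$ which are bounded in $L^2$ and almost uncorrelated for different $\psi$. By Bessel's inequality, the large values of $N_{\chi_1}$ can then coincide with those of only a few other $N_\psi$. A single factor that is not among these makes $F$ uniformly integrable.

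The required estimates for $Y_\psi$ are mollified fourth moments of $L(1/2,\chi\psi)$, with $\psi$ held fixed. For trivial $\psi$, such moments were studied in \cite{H,Z1,GWZ}. Our majorants involve only balanced sums, so Weil's bound suffices, as in the classical work \cite{HB,DFI} on the additive divisor problem. The random model, and the passage from $\log|L|$ to a sum over primes, follow \cite{BELP,BFM2}.

We use two recent results. One is the unconditional twisted moment of \cite{BFM1}, which is needed only for Theorem \ref{thm:four} and its corollary. The other is the zero-free half-plane $\Re(s)>7/8$ of \cite{O}, which enters only through Lemma \ref{lem:primes}. If $\Psi$ is restricted to conductors at most $(\log\log q)^A$, the Siegel--Walfisz theorem can replace it.

Section \ref{sec:lemmas} states the two key propositions. Section \ref{sec:reduction} compares averages over characters with a random model, which is analyzed in Section \ref{sec:random}. The propositions are proved in Section \ref{sec:props}, the theorems in Section \ref{sec:thms}, and the corollaries in Section \ref{sec:cors}.

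\section{Lemmas and key propositions}\label{sec:lemmas}

Write
\[
T=\log\log q,\qquad z=\exp(T^4),\qquad \av f=\frac1{\varphi^*(q)}\ \sumstar_{\chi\pmod q}f(\chi),\qquad\|f\|_m=\av{|f|^m}^{1/m}.
\]
For $\psi\in\Psi$ let
\[
P_\psi(\chi)=\Re\sum_{z<p\le q_0}\frac{a(p)\chi\psi(p)}{\sqrt p},\qquad
\sigma^2=\frac12\sum_{z<p\le q_0}\frac{a(p)^2}p=\frac T2+O(\log T),
\]
and put $\Phi(u)=e^{-\sigma^2u^2/2}$. When a tuple of characters $\chi_j$ is understood, we write $\mathbf u\cdot\mathbf P=\sum_ju_jP_{\chi_j}$ and $\Phi(\mathbf u)=\prod_j\Phi(u_j)$. The variables $u$ and $u_j$ always lie in $[-1,1]$.

Since $\sum_k\ell_k\beta_k\le2^{-3/2}\sum_k\beta_k^{1/4}<10^{-6}$, the Dirichlet polynomial $M_\psi$ has length at most $q^{10^{-6}}$. The absolute values of its coefficients sum to $O(q^{10^{-6}/2})$.

\begin{lemma}\label{lem:primes}
For distinct $\psi,\psi'\in\Psi$ and $z\le x<y$ we have
\[
\sum_{x<p\le y}\frac{\psi\overline{\psi'}(p)}p\ll\exp(-T^{3/2}).
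\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{O}, no Dirichlet $L$--function vanishes in $\Re(s)>7/8$. The character $\psi\overline{\psi'}$ is non-principal, so the explicit formula gives $\sum_{p\le x}\psi\overline{\psi'}(p)\log p\ll x^{7/8}\log^2(qx)$. Now sum by parts. For conductors at most $T^A$, the Siegel--Walfisz bound $x\exp(-c\sqrt{\log x})$ is already sufficient.
\end{proof}

A \emph{cutoff} is a smooth real function $w$, supported in $[-1,\frac12+\frac1{500}]$, with $w^{(j)}\ll_j1$ for all $j\ge0$. Put
\[
A_{\psi,w}(\chi)=\sum_{n\ge1}\frac{\chi\psi(n)}{\sqrt n}\,w\Big(\frac{\log n}{\log q}\Big),
\]
and let $\epsilon(\chi)$ be the Gauss sum of $\chi$, normalized to have modulus $1$.

\begin{lemma}\label{lem:afe}
Let $\psi\in\Psi$ have conductor $D$, and let $\kappa=\pm1$. There are a cutoff $w$ with $w(0)=1+O(q^{-1/5})$ and a number $\theta$ of modulus $1$ such that, with $A_\psi^\kappa=A_{\psi,w}$,
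\[
L(\half,\chi\psi)=A_\psi^\kappa(\chi)+\theta\,\epsilon(\chi)\chi(D)\overline{A_\psi^\kappa(\chi)}+O(q^{-10})
\]
for all primitive $\chi\pmod q$ with $\chi(-1)=\kappa$.
\end{lemma}
\begin{proof}
The character $\chi\psi$ is primitive modulo $qD$. Its parity $\mathfrak a\in\{0,1\}$ is determined by $\kappa$, and its root number is $\theta\epsilon(\chi)\chi(D)$ with $\theta=i^{-\mathfrak a}\psi(q)\epsilon(\psi)$. Let $\mathcal V(x)=\Gamma(\frac14+\frac{\mathfrak a}2,\pi x^2)/\Gamma(\frac14+\frac{\mathfrak a}2)$, a normalized incomplete gamma function. For every real $y$, the approximate functional equation \cite[Theorem 5.3]{IK} reads
\[
L(\half,\chi\psi)=\sum_n\frac{\chi\psi(n)}{\sqrt n}\mathcal V\Big(\frac{nq^{-y}}{\sqrt{qD}}\Big)+\theta\epsilon(\chi)\chi(D)\sum_n\frac{\overline{\chi\psi}(n)}{\sqrt n}\mathcal V\Big(\frac{nq^{y}}{\sqrt{qD}}\Big).
\]
Integrate against a fixed smooth even probability density $\phi$ supported in $|y|\le10^{-4}$. Both weights become $\int\mathcal V(q^y/\sqrt{qD})\phi(v-y)\,dy$, where $v=\log n/\log q$. All derivatives in $v$ are bounded, because $0\le\mathcal V\le1$. The terms with $v\ge\frac12+\frac1{550}$ are negligible, so a smooth truncation produces a cutoff. The estimate for $w(0)$ follows from $\mathcal V(x)=1+O(\sqrt x)$.
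\end{proof}

Our majorant is
\[
Y_\psi=1+\sum_{\kappa=\pm1}|A_\psi^\kappa M_\psi|^2.
\]
By Lemma \ref{lem:afe}, we have $1+|N_\psi|^2\ll Y_\psi$.

\begin{proposition}\label{prop:bessel}
We have $\|Y_\psi\|_2\ll1$, and hence $\|N_\psi\|_4\ll1$, for all $\psi\in\Psi$. Moreover, there are numbers $\rho_\psi\asymp1$ with the following property. Let $f$ be any function of $\chi$, let $|u|\le1$, and let $(\log q)^{-1/5}\le\tau\le1$. Then all but $O(\tau^{-2})$ characters $\psi\in\Psi$ satisfy
\begin{align}
\av{fY_\psi e^{iuP_\psi}}&=\rho_\psi\Phi(u)\av f+O\big(T^{-5}\|f\|_1+\tau\|f\|_2\big),\label{eq:besselY}\\
\av{fN_\psi e^{iuP_\psi}}&=\Phi(u)\av f+O\big(T^{-5}\|f\|_1+\tau\|f\|_2\big).\label{eq:besselN}
\end{align}
When $f=1$ there are no exceptions.
\end{proposition}

\begin{proposition}\label{prop:cf}
Let $(\chi_1,\ldots,\chi_4)$ be admissible, and put $H=Y_{\chi_1}Y_{\chi_2}+Y_{\chi_3}Y_{\chi_4}$. Then
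\[
\av{F\uP}=\Phi(\mathbf u)+O(T^{-5}),\qquad
\av{H\uP}=(\rho_{\chi_1}\rho_{\chi_2}+\rho_{\chi_3}\rho_{\chi_4})\Phi(\mathbf u)+O(T^{-5}).
\]
\end{proposition}

\section{Reduction to a random model}\label{sec:reduction}

Let $X$ be a completely multiplicative function whose values $X(p)$ are independent and uniform on the unit circle. Inside an expectation, $A_{\psi,w}$, $M_\psi$, $Y_\psi$ and $P_\psi$ are understood with $X$ in place of $\chi$. The multinomial theorem gives
\begin{equation}\label{eq:moments}
\E\Big|\sum_pc_pX(p)\Big|^{2m}\le m!\Big(\sum_p|c_p|^2\Big)^m.
\end{equation}

We call a random variable $\widetilde f$ a \emph{model} for $f$ if $\E|\widetilde f|^2\ll(\log q)^{O(1)}$ and
\[
\av{f\chi(\ell)\overline\chi(\ell')}=\E\big(\widetilde fX(\ell)\overline{X(\ell')}\big)+O(q^{-10^{-6}})\qquad(\ell,\ell'\le q^{1/T}).
\]
The first condition will always be automatic. Indeed, our models are built from boundedly many series $\sum c_nX(n)$, with $c_n\ll n^{-1/2}$ supported on integers free of primes exceeding $q$. The $2m$-th moment of such a series is $\ll_m(\log q)^{m^2}$.

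\begin{lemma}\label{lem:exp}
Suppose that $|f|\ll f_1$, where $f$ and $f_1$ have models $\widetilde f$ and $\widetilde f_1$. For any tuple of at most four characters in $\Psi$ we have
\[
\av{f\uP}=\E\big(\widetilde f\uP\big)+O(1/\log q).
\]
\end{lemma}
\begin{proof}
Put $Q=\mathbf u\cdot\mathbf P$ and $n=[T^2]$. For $m\le2n$, the power $Q^m$ is a combination of terms $\chi(\ell)\overline\chi(\ell')$ with $\ell,\ell'\le q_0^{2n}\le q^{1/T}$, and the absolute values of the coefficients sum to at most $q^{o(1)}$. So the averages of $fQ^m$ and $f_1Q^m$ agree with their random counterparts up to a power saving. As $Q$ is real, $e^{iQ}$ differs from its Taylor polynomial of degree $2n-1$ by at most $Q^{2n}/(2n)!$. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\[
\frac{\E\big((|\widetilde f|+|\widetilde f_1|)Q^{2n}\big)}{(2n)!}\ll(\log q)^{O(1)}\frac{(O(nT))^n}{(2n)!}\ll\frac1{\log q}.\qedhere
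\]
\end{proof}

\subsection{Twisted first and second moments}
For $q\nmid mn$ we have
\begin{equation}\label{eq:orth}
\av{\chi(m)\overline\chi(n)}=\frac{q-1}{q-2}\one_{m\equiv n\pmod q}-\frac1{q-2},\qquad\av{\epsilon(\chi)\chi(m)\overline\chi(n)}\ll q^{-1/2}.
\end{equation}
Consider a product of at most two functions of the form $A_\psi^\kappa M_\psi$ or $\chi(D)\overline{A_\psi^\kappa}M_\psi$, the second factor being conjugated. It involves only $m,n\le q^{0.51}$, and its coefficients have absolute sum $O(q^{0.51})$. By \eqref{eq:orth}, we obtain a model for it on replacing $\chi$ by $X$. The same therefore holds for $Y_\psi$. Detecting parity by $\frac12(1+\kappa\chi(-1))$ and using both parts of \eqref{eq:orth}, we also see that $\frac12\sum_\kappa A_\psi^\kappa M_\psi$ is a model for $N_\psi$.

The following is a special case of \cite[Theorem 1.3]{BFM1}, in the form stated in \cite[Theorem 3.1]{BFM2}. It does not assume GRH.

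\begin{theorem}\label{thm:BFM}
Let $(\chi_1,\ldots,\chi_4)$ be admissible, put $L_j=L(\half,\chi\chi_j)$, and let $\ell,\ell'\le q^{3\cdot10^{-6}}$. Then $\av{L_1L_2\overline{L_3L_4}\chi(\ell)\overline\chi(\ell')}$ equals
\[
\sum_J\epsilon_J\sum_{d_J\ell m=d_J'\ell'n}\frac{(\chi_{j_1}*\chi_{j_2})(m)(\overline{\chi_{j_3}}*\overline{\chi_{j_4}})(n)}{\sqrt{mn}}V\Big(\frac{mn}{\widehat q^{\,2}}\Big)+O(q^{-7\cdot10^{-6}}).
\]
Here $J=\{j_1,j_2\}$ runs over the two-element subsets of $\{1,2,3,4\}$, with complement $\{j_3,j_4\}$, and
\[
d_J=\prod_{j\in\{1,2\}\setminus J}D_j,\qquad d_J'=\prod_{j\in\{3,4\}\cap J}D_j,\qquad\widehat q=\frac{q(D_1D_2D_3D_4)^{1/4}}\pi.
\]
The numbers $\epsilon_J$ have modulus $1$ and are independent of $\ell,\ell'$, and $\epsilon_{\{1,2\}}=1$. Finally, $V(x)=\frac1{2\pi i}\int_{(1)}\widetilde V(s)x^{-s}\frac{ds}s$, where $\widetilde V$ is a fixed function, holomorphic for $\Re(s)>-1/2$ and rapidly decreasing in vertical strips, with $\widetilde V(0)=1$.
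\end{theorem}

For real $t$ put
\[
Z_\psi(t)=\prod_{p\le q}\Big(1-\frac{X(p)\psi(p)}{p^{1/2+it/\log q}}\Big)^{-1}.
\]

\begin{corollary}\label{cor:model}
Write $Z_j=Z_{\chi_j}(0)$. The weight $F$ has the model
\[
M_{\chi_1}M_{\chi_2}\overline{M_{\chi_3}M_{\chi_4}}\sum_J\epsilon_J'X(d_J)\overline{X(d_J')}Z_{j_1}Z_{j_2}\overline{Z_{j_3}Z_{j_4}},
\]
with constants $\epsilon_J'=\epsilon_J+O(1/\log q)$.
\end{corollary}
\begin{proof}
Insert the integral for $V$. The resulting Dirichlet series is $\prod_{i\in J,\,j\notin J}L(1+2s,\chi_i\overline{\chi_j})$ times an Euler product which is holomorphic and $O(q^\varepsilon)$ for $\Re(s)\ge-1/5$. These four $L$--functions are entire. Moving to $\Re(s)=-1/5$, we obtain the value of the series at $s=0$, with an error $O(q^{-1/3})$.

This value is the product of its Euler factors. The factors with $p\le q$ multiply to $\E\big(Z_{j_1}Z_{j_2}\overline{Z_{j_3}Z_{j_4}}X(d_J\ell)\overline{X(d_J'\ell')}\big)$. The remaining factors are independent of $\ell,\ell'$, and their product is $1+O(1/\log q)$ by Lemma \ref{lem:primes}. Summing against the coefficients of the four mollifiers multiplies the additive errors by $O(q^{2\cdot10^{-6}})$.
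\end{proof}

\subsection{A determinant equation}
Put $\Delta=q^{1/150}$ and $C=q^{1/5}$, and let $S(m,n;c)$ be the Kloosterman sum. Let $\psi\in\Psi$ have conductor $D$. For rational $\alpha$, let $g_1(\alpha)$ and $g_2(\alpha)$ be the mean values of the periodic functions $\psi(n)e(\alpha n)$ and $\psi(n_1n_2)e(\alpha n_1n_2)$. Thus $g_2(\alpha)$ is the mean of $\psi(n)g_1(\alpha n)$, and $g_1(\alpha)=0$ unless $D\alpha\in\mathbb Z$. This and a change of variables give
\begin{equation}\label{eq:g}
|g_2(\ell/c)|\le D\ell/c,\qquad g_i(y\ell/c)=\overline\psi(y)g_i(\ell/c)\quad\text{if }(y,cD)=1.
\end{equation}
We always represent reduced classes modulo $c$ by integers co-prime to $cD$. For functions $f_1,f_2$ on $(0,\infty)$, extended by zero, put
\[
(f_1*f_2)_\ell(x)=\int_0^\infty f_1(y)f_2\Big(\frac x{\ell y}\Big)\frac{dy}{\ell y}.
\]

\begin{lemma}\label{lem:det}
Let $\psi,\psi'\in\Psi$, $1\le\ell,\ell'\le\Delta$ and $0<|h|\ll\Delta^3$. For $i=1,\ldots,4$, let $f_i$ be a smooth real function supported on $x\asymp Q_i$, with $f_i^{(j)}\ll_jQ_i^{-1/2-j}$ and $\sqrt q/\Delta\ll Q_i\ll\sqrt q\,\Delta$. Then
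\begin{align*}
&\sum_{\ell n_1n_2-\ell'n_3n_4=hq}\psi(n_1)\psi'(n_2)\overline\psi(n_3)\overline{\psi'}(n_4)\prod_{i=1}^4f_i(n_i)\\
&\quad=\one_{\psi=\psi'}\sum_{c\le C}S(h,0;c)\,g_2\Big(\frac\ell c\Big)\overline{g_2\Big(\frac{\ell'}c\Big)}\int(f_1*f_2)_\ell(x)(f_3*f_4)_{\ell'}(x-hq)\,dx+O(q^{-1/10}).
\end{align*}
\end{lemma}
\begin{proof}
After conjugating and changing the sign of $h$ if necessary, we may assume that $\ell Q_1Q_2\le\ell'Q_3Q_4$. Let $E\le\Delta$ be the product of the two conductors. Fix $n_3$ and put $k=\ell'n_3$, so that $k<q$. Define
\begin{align*}
\varpi(n_1,n_2)&=\psi(n_1)\psi'(n_2)\overline{\psi'}\Big(\frac{\ell n_1n_2-hq}k\Big)\one_{k|\ell n_1n_2-hq},\\
W(x_1,x_2)&=f_1(x_1)f_2(x_2)f_4\Big(\frac{\ell x_1x_2-hq}k\Big).
\end{align*}
The function $\varpi$ has period $Ek$ in each variable. Let $\widehat\varpi(\mathbf m)$ be the mean of $\varpi(\mathbf n)e(\mathbf m\cdot\mathbf n/Ek)$. By Poisson summation, our sum equals
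\[
\sum_{n_3}\overline\psi(n_3)f_3(n_3)\sum_{\mathbf m\in\mathbb Z^2}\widehat\varpi(\mathbf m)\widehat W\Big(\frac{\mathbf m}{Ek}\Big).
\]
Our assumption gives $\widehat W(\xi_1,\xi_2)\ll_A(Q_1Q_2/Q_4)^{1/2}\prod_i(1+Q_i|\xi_i|)^{-A}$. We may therefore restrict to $|m_i|\le q^\varepsilon\Delta^4$.

\emph{The terms $\mathbf m\ne\mathbf0$.} Fix the class $t_0$ of $(\ell n_1n_2-hq)/k$ modulo $E$. The condition $\ell n_1n_2\equiv hq+t_0k\pmod{Ek}$ is either insoluble or equivalent to some congruence $n_1n_2\equiv n\pmod c$, where
\[
c=\frac{Ek}{(\ell,Ek)}\gg\frac{\sqrt q}{\Delta^2},\qquad(n,c)\le E(hq,k)\ll\Delta^4.
\]
Expand $\psi(n_1)\psi'(n_2)$ in the characters $e((t_1n_1+t_2n_2)/E)$; the coefficients have absolute sum at most $E$. Each resulting mean vanishes unless $(m_i+t_ik)/Ek=b_i/c$ with integers $b_1,b_2$. In that case it is $c^{-2}$ times
\[
\sum_{\substack{n_1,n_2\pmod c\\n_1n_2\equiv n\pmod c}}e\Big(\frac{b_1n_1+b_2n_2}c\Big)=\sum_{d|(n,b_2,c)}d\,S\Big(b_1,\frac{nb_2}{d^2};\frac cd\Big)\ll c^{1/2+\varepsilon}(n,c)^{1/2}(b_1,c)^{1/2}.
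\]
Here we sorted the terms by $d=(n_1,c)$ and used Weil's bound. By symmetry the same estimate holds with $(b_2,c)$ in place of $(b_1,c)$. If $m_i\ne0$, then $(b_i,c)\le E(m_i,k)\le q^\varepsilon\Delta^5$. Hence
\[
\widehat\varpi(\mathbf m)\ll q^\varepsilon E^2(\sqrt q/\Delta^2)^{-3/2}\Delta^{9/2}\ll q^{-3/4+\varepsilon}\Delta^{10}.
\]
There are $O(q^\varepsilon\Delta^8)$ frequencies, and $(Q_1Q_2Q_3/Q_4)^{1/2}\ll\sqrt q\,\Delta^2$. The total contribution is $\ll q^{-1/4+\varepsilon}\Delta^{20}\ll q^{-1/10}$.

\emph{The term $\mathbf m=\mathbf0$.} For a unit $y$ modulo $Ek$, the substitution $(n_1,n_2)\mapsto(yn_1,\overline yn_2)$ multiplies $\varpi$ by $\psi\overline{\psi'}(y)$. So $\widehat\varpi(\mathbf0)=0$ if $\psi\ne\psi'$.

Now let $\psi=\psi'$. We have the finite Fourier expansion
\[
\overline\psi\Big(\frac{n-hq}k\Big)\one_{k|n-hq}=\frac1k\sum_{\alpha\in\mathbb Q/\mathbb Z}\overline{g_1(\alpha k)}\,e\big(\alpha(n-hq)\big).
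\]
Sort $\alpha$ by its denominator $c$. Only divisors of $Dk$ contribute, and these are co-prime to $q$. By \eqref{eq:g},
\[
\widehat\varpi(\mathbf0)=\frac1k\sum_cS(h,0;c)\,g_2(\ell/c)\overline{g_1(k/c)}.
\]
Since $|S(h,0;c)|\le|h|$, the terms with $c>C$ contribute $O(q^\varepsilon\Delta^7/C)$ to the original sum, which is acceptable. For $c\le C$, the function $\overline\psi(n_3)\overline{g_1(\ell'n_3/c)}$ has period $cD\ll Q_3q^{-1/4}$. By Poisson summation in $n_3$, we may replace it by its mean $\overline{g_2(\ell'/c)}$, and the sum by an integral, with negligible error. That integral is
\[
\iiint f_1(x_1)f_2(x_2)f_3(x_3)f_4\Big(\frac{\ell x_1x_2-hq}{\ell'x_3}\Big)\frac{dx_1dx_2dx_3}{\ell'x_3},
\]
which equals the integral in the statement.
\end{proof}

\subsection{Fourth moments}

\begin{lemma}\label{lem:mixed}
For distinct $\psi,\psi'\in\Psi$, replacing $\chi$ by $X$ gives a model for $Y_\psi Y_{\psi'}$.
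\end{lemma}
\begin{proof}
Let $A=A_{\psi,w_1}$ and $A'=A_{\psi',w_2}$ for cutoffs $w_1,w_2$. On opening the mollifiers, we see that it suffices to prove
\[
\av{|AA'|^2\chi(\ell)\overline\chi(\ell')}=\E\big(|AA'|^2X(\ell)\overline{X(\ell')}\big)+O(q^{-10^{-4}})\qquad(\ell,\ell'\le q^{10^{-5}}).
\]
Apply \eqref{eq:orth}. At least one of $\psi,\psi'$ is nontrivial, so at the principal character modulo $q$ one of $A,A'$ is $O(q^{1/300})$ and the other is $O(q^{0.251})$. The term $-1/(q-2)$ therefore contributes $O(q^{-2/5})$.

There remain the solutions of $\ell n_1n_2-\ell'n_3n_4=hq$. Those with $h=0$ give the expectation. For the others, use a smooth dyadic partition $n_i\asymp Q_i$; here $Q_i\ll q^{1/2+1/500}$ and $h\ll\Delta^3$. Choosing $h$ and the smaller of the two products, we find that a box contributes
\[
\ll q^{-1+\varepsilon}\max(\ell,\ell')(Q_1Q_2Q_3Q_4)^{1/2}.
\]
If some $Q_i$ is less than $\sqrt q/\Delta$, then $Q_1Q_2Q_3Q_4\ll q^{2-1/1500}$ and this bound suffices. Otherwise Lemma \ref{lem:det} gives $O(\Delta^3q^{-1/10})$.
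\end{proof}

When $\psi=\psi'$ there are off-diagonal main terms. We bound them by the diagonal, using Bessel's inequality on the major arcs. (Compare \cite{HS}, where the circle method is applied to variances in progressions.)

\begin{lemma}\label{lem:fourth}
Let $\psi\in\Psi$. For each cutoff $w$ there are cutoffs $w_1,w_2,w_3$ such that
\[
\av{|A_{\psi,w}M_\psi|^4}\ll1+\sum_{i=1}^3\E|A_{\psi,w_i}M_\psi|^4.
\]
\end{lemma}
\begin{proof}
Write $w=w_1+w_2$, with $w_1$ supported in $v\le\frac12-\frac1{500}$ and $w_2$ in $v\ge\frac12-\frac1{250}$. Let $w_3$ be the derivative of $w_2$. The polynomial $(A_{\psi,w_1}M_\psi)^2$ has length less than $q$, so \eqref{eq:orth} deals with $w_1$.

Put $f_i(x)=x^{-1/2}w_i(\log x/\log q)$, and write
\[
M_\psi^2=\sum_\ell x_\ell\chi(\ell),\qquad(A_{\psi,w_2}M_\psi)^2=\sum_nb(n)\chi(n),\qquad v_c=\sum_\ell x_\ell\,g_2(\ell/c)(f_2*f_2)_\ell.
\]
Define $\dot b$ and $\dot v_c$ in the same way, with one copy of $w_2$ replaced by $w_3$. Then $\dot v_c=(\log q)(xv_c'+\frac12v_c)$. The sums $\sum|b(n)|^2$ and $\sum|\dot b(n)|^2$ are bounded by the right-hand side of the lemma.

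We first claim that
\begin{equation}\label{eq:major}
\sum_{c\le C}\varphi(c)\int\big(|v_c|^2+|\dot v_c|^2\big)\le\sum_n\big(|b(n)|^2+|\dot b(n)|^2\big)+O(1).
\end{equation}
Let $b^\sharp(n)=\sum_{c\le C}v_c(n)\sum_y\overline\psi(y)e(-yn/c)$, where $y$ runs over the reduced classes modulo $c$. In $\sum b(n)\overline{b^\sharp(n)}$, open $b$ and apply Poisson summation to its two smooth variables. They exceed $q^{0.49}$ and the periods are at most $CD$, so only the zero frequency matters. By \eqref{eq:g}, the result is $\sum_c\varphi(c)\int|v_c|^2+O(1)$. Poisson summation gives the same value for $\sum|b^\sharp(n)|^2$, since distinct fractions $y/c$ are $C^{-2}$-spaced modulo $1$ and $v_c$ is smooth on dyadic ranges beyond $q^{0.99}$. Expanding $\sum|b-b^\sharp|^2\ge0$, and treating $\dot b$ in the same way, proves \eqref{eq:major}.

Next, \eqref{eq:orth} and Lemma \ref{lem:det}, applied to each dyadic box, show that $\frac{q-2}{q-1}\av{|A_{\psi,w_2}M_\psi|^4}$ equals
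\begin{equation}\label{eq:var}
\sum_n|b(n)|^2-\frac1{q-1}\Big|\sum_nb(n)\Big|^2+\sum_{c\le C}\sum_{h\ne0}S(h,0;c)\int v_c(x)\overline{v_c(x-hq)}\,dx+O(1).
\end{equation}
The missing terms with $h=0$ are nonnegative, so we may add them to get an upper bound. By Poisson summation, the complete sum over $h$ is
\[
\frac1q\sum_{\substack{j\in\mathbb Z\\(j,c)=1}}\Big|\widehat v_c\Big(\frac j{cq}\Big)\Big|^2.
\]
The term $j=0$ occurs only for $c=1$. As $\widehat v_1(0)=\sum b(n)+O(q^{-10})$, it is absorbed by the negative term in \eqref{eq:var}.

For $j>0$ put $\Theta(y)=e^{y/2}\widehat v_c(e^y)$, so that the $j$-th term is $(c/j)|\Theta(\log(j/cq))|^2$. For each integer $i\ge0$ we have
\[
\sum_{\substack{q^i\le j<q^{i+1}\\(j,c)=1}}\frac cj\ll\varphi(c)\log q,
\]
by Mertens' theorem if $i=0$ and by periodicity otherwise. On an interval $I$ of length $\log q$, Sobolev's inequality gives
\[
(\log q)\sup_I|\Theta|^2\ll\int_I\big(|\Theta|^2+(\log q)^2|\Theta'|^2\big).
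\]
The Fourier transform takes $x\frac d{dx}+\frac12$ to $-(\xi\frac d{d\xi}+\frac12)$. So by Plancherel's theorem the terms $j>0$ contribute $\ll\varphi(c)\int(|v_c|^2+|\dot v_c|^2)$. The terms $j<0$ are treated in the same way, and \eqref{eq:major} completes the proof.
\end{proof}

\section{Computations using the random model}\label{sec:random}

Let $R_\psi(t)=Z_\psi(t)M_\psi(X)$, and note that $\E R_\psi(t)=1$. A cutoff can be written as $w(v)=\int\widetilde w(t)e^{-itv}\,dt$ with $\widetilde w(t)\ll_A(1+|t|)^{-A}$. Hence
\begin{equation}\label{eq:AR}
A_{\psi,w}(X)=\int\widetilde w(t)Z_\psi(t)\,dt.
\end{equation}
We can thus afford polynomial losses in $t$. In each estimate below, $\tf$ denotes $2$ plus the sum of the absolute values of the shifts that occur.

Let $\nu_k$ be the unit mass at $\zeta=1$ minus the measure $\frac1{2\pi i}\zeta^{-\ell_k-1}(\zeta-1)^{-1}d\zeta$ on $|\zeta|=2$. The part on the circle has total variation at most $2^{-\ell_k}$. For integers $m\ge0$ we have $\int\zeta^md\nu_k=\one_{m\le\ell_k}$, so
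\begin{equation}\label{eq:nu}
M_{k,\psi}(X)=\int\prod_{p\in I_k}\big(1-\zeta a(p)x_p\big)\,d\nu_k(\zeta),\qquad x_p=\frac{X(p)\psi(p)}{\sqrt p}.
\end{equation}
Note that $\sum_k2^{-\ell_k}\ll1$ and $\ell_0\asymp T^{15/4}$. Finally, put $d_t(p)=p^{-it/\log q}-a(p)$. Then $d_t(p)\ll\min(1,\tf\log p/\log q)$, and so
\begin{equation}\label{eq:dt}
\sum_{p\le y}\frac{|d_t(p)|^j}p\ll\min\Big(\log\tf,\Big(\frac{\tf\log y}{\log q}\Big)^j\Big)\qquad(y\le q,\ j=1,2).
\end{equation}

\begin{lemma}\label{lem:Rmoments}
For fixed $m\ge2$ we have $\E|R_\psi(t)|^m\ll\tf^{O(1)}$. For every cutoff $w$ we have $\E|A_{\psi,w}M_\psi|^m\ll1$ and
\[
\E|A_{\psi,w}M_{0,\psi}|^2+\E\prod_{k=1}^K|M_{k,\psi}|^2\ll T^{O(1)}.
\]
\end{lemma}
\begin{proof}
Insert \eqref{eq:nu}. The Euler factor of $R_\psi(t)$ at $p$ is
\[
1+\big(p^{-it/\log q}-\zeta a(p)\big)\frac{x_p}{1-p^{-it/\log q}x_p}.
\]
The second term is bounded and has mean zero. So the $L^m$ norm of this factor is $1+O(|d_t(p)|^2/p)$ if $\zeta=1$, and $1+O(1/p)$ if $|\zeta|=2$. By Minkowski's inequality, the circle adds $O(2^{-\ell_k})$ to the norm of the block $I_k$ when $k\ge1$, and $2^{-\ell_0}(\log q)^{O(1)}$ when $k=0$. The first two claims now follow from independence, \eqref{eq:dt} and \eqref{eq:AR}. For the last one, use the bound $1+O(1/p)$ at all $p>q_0$, together with $\sum_{q_0<p\le q}1/p\ll\log T$.
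\end{proof}

\begin{lemma}\label{lem:indep}
Let $\psi_1,\ldots,\psi_n\in\Psi$ be distinct, with $n\le4$.

\textup{(1)} Suppose that each $W_j$ has one of the forms $1$, $R_{\psi_j}(t_j)$, $\overline{R_{\psi_j}(t_j)}$ or $R_{\psi_j}(t_j)\overline{R_{\psi_j}(t_j')}$. Then
\begin{align}
\E\prod_jW_je^{iu_jP_{\psi_j}}&=\prod_j\E\big(W_je^{iu_jP_{\psi_j}}\big)+O\big(\tf^{O(1)}(\log q)^{-1/2}\big),\label{eq:indep}\\
\E\big(W_je^{iu_jP_{\psi_j}}\big)&=\Phi(u_j)\,\E W_j+O\big(\tf^{O(1)}T^{-5}\big).\label{eq:gauss}
\end{align}

\textup{(2)} Suppose that one or more of the $W_j$ instead equal $\overline{Z_{\psi_j}(t_j)}M_{\psi_j}$ or its conjugate. Then, for positive integers $d,d'\le q$,
\[
\E\Big(X(d)\overline{X(d')}\prod_jW_je^{iu_jP_{\psi_j}}\Big)\ll\tf^{O(1)}(\log q)^{-1/2}.
\]
\end{lemma}
\begin{proof}
We may replace $\nu_0$ by the unit mass at $1$, with an error $2^{-\ell_0}(\log q)^{O(1)}$. Each expectation then factors over the three ranges $p\le z$, $z<p\le q_0$ and $q_0<p\le q$. In case (1), the proof of Lemma \ref{lem:Rmoments} shows that the part of $W_j$ from any one range has each fixed moment $\ll\tf^{O(1)}$.

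\emph{Small primes.} Let $\Pi$ be the part of $R_\psi(t)$ with $p\le z$. Since $\E\Pi=1$, \eqref{eq:dt} gives
\[
\E|\Pi-1|^2=\E|\Pi|^2-1\ll\tf^{O(1)}(\log z/\log q)^2.
\]
By H\"older's inequality, these primes contribute a factor $1+O(\tf^{O(1)}T^4/\log q)$ to each expectation in (1).

\emph{Decorrelation for $p>z$.} Insert \eqref{eq:nu} for every remaining mollifier block, and fix the variables $\zeta$. With $x_p$ formed from $\psi_j$, the Euler factor of $W_je^{iu_jP_{\psi_j}}$ has the form
\[
f_{j,p}=1+\alpha_j(p)x_p+\alpha_j^*(p)\overline{x_p}+O(1/p).
\]
The coefficients $\alpha_j,\alpha_j^*$ are bounded and have total variation $O(\tf T)$ on $(z,q]$. Multiplying out, we obtain
\[
\E\prod_jf_{j,p}=\exp\Big(\sum_{i\ne j}\frac{\alpha_i(p)\alpha_j^*(p)\psi_i\overline{\psi_j}(p)}p+O(p^{-3/2})\Big)\prod_j\E f_{j,p}.
\]
By Lemma \ref{lem:primes} and partial summation, the exponents sum to $O(\tf Te^{-T^{3/2}})$ over any subinterval of $(z,q]$. All products of expectations here are $O((\log q)^{O(1)})$. So, over any such subinterval, the expectation factors over $j$ with an error $O(\tf/\log q)$; this is trivial when $\tf Te^{-T^{3/2}}>1$. Integrating over the variables $\zeta$ and including the small primes gives \eqref{eq:indep}.

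\emph{The range $z<p\le q_0$.} We drop the index $j$. Up to $O(p^{-3/2})$, the logarithm of $f_p$ is $\alpha x_p+\alpha^*\overline{x_p}$ plus bounded multiples of $x_p^2$ and $\overline{x_p}^{\,2}$. Hence
\[
\E f_p=\exp\big(\alpha(p)\alpha^*(p)|\psi(p)|^2/p+O(p^{-3/2})\big).
\]
Primes dividing a conductor, or dividing $dd'$, alter the sums in this range by only $O((\log q)/z)$. In case (1), both $\alpha$ and $\alpha^*$ equal $iua(p)/2+O(|d_t(p)|+|d_{t'}(p)|)$. By \eqref{eq:dt}, this range contributes $\Phi(u)(1+O(\tf^{O(1)}T^{-5}))$. The other two ranges do not involve $u$, so comparison with $u=0$ gives \eqref{eq:gauss}.

For the new factors in (2) we have instead $\alpha\alpha^*=-a(p)^2(1+u^2/4)+O(|d_t(p)|)$. Each of them contributes $\ll\tf^{O(1)}e^{-2\sigma^2}\ll(\tf T)^{O(1)}/\log q$. By the decorrelation above, the same bound holds for the joint expectation over the primes $z<p\le q_0$ with $p\nmid dd'$. At all other primes we take absolute values, which costs $\prod(1+O(1/p))\ll T^{O(1)}$. This proves (2).
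\end{proof}

\section{Proof of Proposition \ref{prop:bessel} and Proposition \ref{prop:cf}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:bessel}}
Lemmas \ref{lem:fourth} and \ref{lem:Rmoments} give $\|Y_\psi\|_2\ll1$. Put $\rho_\psi=\E Y_\psi$, so that $\rho_\psi\asymp1$.

We use Bessel's inequality in the form due to Hal\'asz and Montgomery. Suppose that functions $y_\psi$ satisfy
\begin{equation}\label{eq:almost}
\|y_\psi\|_2\ll1,\qquad\av{y_\psi\overline{y_{\psi'}}}\ll(\log q)^{-1/2}\quad(\psi\ne\psi'),
\end{equation}
and that $|\av{fy_\psi}|>\tau\|f\|_2$ for $n$ characters $\psi$. Sum over these with suitable coefficients $c_\psi$ of modulus $1$, and apply the Cauchy--Schwarz inequality. This gives
\[
n^2\tau^2\le\Big\|\sum c_\psi y_\psi\Big\|_2^2\ll n+n^2(\log q)^{-1/2}.
\]
As $\tau^2\ge(\log q)^{-2/5}$, it follows that $n\ll\tau^{-2}$.

Fix $\kappa$, and let $D$ denote the conductor of $\psi$. Each of the three families
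\[
Y_\psi e^{iuP_\psi}-\E(Y_\psi e^{iuP_\psi}),\qquad
A_\psi^\kappa M_\psi e^{iuP_\psi}-\E(A_\psi^\kappa M_\psi e^{iuP_\psi}),\qquad
\chi(D)\overline{A_\psi^\kappa}M_\psi e^{iuP_\psi}
\]
satisfies \eqref{eq:almost}. Indeed, Lemma \ref{lem:exp} transfers the inner products to the random model. The models it requires are those of Lemma \ref{lem:mixed} and those following \eqref{eq:orth}, and $Y_\psi Y_{\psi'}$ serves as the majorant. We then use \eqref{eq:AR}, together with \eqref{eq:indep} for the first two families and Lemma \ref{lem:indep}(2) for the third.

By \eqref{eq:gauss}, the two means subtracted above are $\rho_\psi\Phi(u)+O(T^{-5})$ and $\Phi(u)+O(T^{-5})$. Testing the first family against $f$ gives \eqref{eq:besselY}. For each $\kappa$, test the second family against $f\one_{\chi(-1)=\kappa}$ and the third against $\epsilon(\chi)f\one_{\chi(-1)=\kappa}$. In view of Lemma \ref{lem:afe}, this gives \eqref{eq:besselN}.

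Finally, $Y_\psi$ and $N_\psi$ themselves have models. So for $f=1$ both formulas hold for every $\psi$, by Lemma \ref{lem:exp}, \eqref{eq:AR} and \eqref{eq:gauss}. \qed

\subsection{Proof of Proposition \ref{prop:cf}}
We have $|F|\ll H$, and both functions have models, by Corollary \ref{cor:model} and Lemma \ref{lem:mixed}. Thus Lemma \ref{lem:exp} applies to both. The formula for $H$ follows from \eqref{eq:AR} and Lemma \ref{lem:indep}(1). In the model for $F$, the term $J=\{1,2\}$ contributes $\Phi(\mathbf u)+O(T^{-5})$, by Lemma \ref{lem:indep}(1). Each of the other five terms contains $\overline{Z_j}M_{\chi_j}$ for $j=1$ or $j=2$. It therefore contributes $O((\log q)^{-1/2})$, by Lemma \ref{lem:indep}(2). \qed

\section{Proof of Theorem \ref{thm:four} and Theorem \ref{thm:many}}\label{sec:thms}

We first relate the central values to the sums over primes.

\begin{lemma}\label{lem:good}
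For each $\psi\in\Psi$ there is a set $\mathcal B_\psi$ of $O(qT^{-4})$ characters with the following property. If $\chi\notin\mathcal B_\psi$ is primitive and $|N_\psi(\chi)|\ge T^{-4}$, then $|P_\psi(\chi)|\le T$ and
\[
\log|L(\half,\chi\psi)|=P_\psi(\chi)+O(\log T).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:afe}, \eqref{eq:orth} and Lemma \ref{lem:Rmoments}, both $L(\half,\chi\psi)M_{0,\psi}$ and $\prod_{k\ge1}M_{k,\psi}$ have mean square $\ll T^{O(1)}$. So both are $\ll T^{O(1)}$ outside a set of $O(qT^{-4})$ characters. Their product is $N_\psi$. If also $|N_\psi|\ge T^{-4}$, it follows that $\log|L(\half,\chi\psi)M_{0,\psi}|\ll\log T$.

Put $y_p=a(p)\chi\psi(p)/\sqrt p$. Use \eqref{eq:orth}, \eqref{eq:moments} with $m=\lceil2\log T\rceil$, and Markov's inequality. Outside a further $O(qT^{-4})$ characters, we get
\[
\sum_{p\le z}y_p\ll\log T,\qquad\sum_{z<p\le q_0}y_p\ll\sqrt{T\log T},\qquad\sum_{p\le q_0}y_p^2\ll\log T.
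\]
For such $\chi$ we have $\log\prod_{p\le q_0}|1-y_p|=-P_\psi+O(\log T)$, which is $O(T)$. The inequality $|1-y|\le\exp(-\Re y+|y|^2/2)$ also gives $\prod_{p\le q_0}|1-\zeta y_p|\le e^{O(T)}$ for $|\zeta|=2$. The identity \eqref{eq:nu} holds with $\chi$ in place of $X$, so
\[
M_{0,\psi}=\prod_{p\le q_0}(1-y_p)+O(2^{-\ell_0}e^{O(T)}).
\]
Hence $\log|M_{0,\psi}|=-P_\psi+O(\log T)$, and the lemma follows.
\end{proof}

From now on implied constants may depend on $r$. Given $\chi_1,\ldots,\chi_r\in\Psi$, let $\mathcal B$ be the set of $\chi$ such that, for some $j$, either $\chi\in\mathcal B_{\chi_j}$ or $|N_{\chi_j}|<T^{-4}$. Put $\delta=T^{-1/2}\log T$.

\begin{lemma}\label{lem:fourier}
Let $G,H$ be functions of $\chi$ with $H\ge0$ and $|G|\ll H$. Suppose that, for some $\rho\ll1$ and all $\mathbf u\in[-1,1]^r$,
\begin{equation}\label{eq:hyp}
\av{G\uP}=\Phi(\mathbf u)+O(1/T),\qquad\av{H\uP}=\rho\,\Phi(\mathbf u)+O(1/T).
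\end{equation}
Then, uniformly in $U$,
\[
\av{G\one_{\mathcal S(U)}}=\gamma(U)+O\big(\delta+\av{|G|\one_{\mathcal B}}\big),\qquad\av{H\one_{\mathcal S(U)\setminus\mathcal B}}\ll\gamma(U)+\delta.
\]
\end{lemma}
\begin{proof}
Fix a Schwartz probability density $\phi$ which is positive on $[-1,1]$ and is a superposition of the functions $e^{iux}$ with $|u|\le1$. By \eqref{eq:hyp}, uniformly in $x$,
\begin{equation}\label{eq:local}
\av{H\one_{|P_{\chi_j}-x|\le1}}\ll\av{H\phi(P_{\chi_j}-x)}\ll\int_{-1}^1\Phi(u)\,du+\frac1T\ll T^{-1/2}.
\end{equation}

Let $U_j'=(\sqrt{T/2}\,U_j)\cap[-2T,2T]$, let $B_j$ be the additive convolution of $\one_{U_j'}$ with $\phi$, and put $B=\prod_jB_j(P_{\chi_j})$. Then $0\le B\le1$. We have $B_j(x)=\int_{-1}^1b_j(u)e^{iux}\,du$ with $b_j(u)\ll\min(T,1/|u|)$, so $\int|b_j|\ll\log T$. The integral $\int b_j\Phi$ is the mean of $B_j$ under the centered Gaussian of variance $\sigma^2=T/2+O(\log T)$, and so equals $\gamma(U_j)+O(T^{-1/2})$. Therefore \eqref{eq:hyp} gives
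\[
\av{GB}=\gamma(U)+O(T^{-1/2}),\qquad\av{HB}=\rho\,\gamma(U)+O(T^{-1/2}).
\]

For $\chi\notin\mathcal B$, Lemma \ref{lem:good} and the decay of $\phi$ show that
\[
|\one_{\mathcal S(U)}-B|\ll\sum_{j=1}^r\sum_x\Big(1+\frac{|P_{\chi_j}-x|}{\log T}\Big)^{-2},
\]
where $x$ runs over the endpoints of $U_j'$. By \eqref{eq:local}, the average of $H$ times the right-hand side is $O(\delta)$. On $\mathcal B$ we use $|\one_{\mathcal S(U)}-B|\le1$ for the first claim, and $HB\ge0$ for the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}
Let $f=|N_{\chi_1}|^2\one_{|N_{\chi_1}|>1/\eta}$. Since $\|N_{\chi_1}\|_4\ll1$, we have $\|f\|_2\ll1$ and $\|f\|_1\ll\eta^2$. Apply \eqref{eq:besselY} with $u=0$ and $\tau=\eta^2$. It shows that
\begin{equation}\label{eq:key}
\av{f|N_\psi|^2}\ll\eta^2
\end{equation}
for all $\psi\in\Psi$ outside a set $\mathcal X$ of size $O(\eta^{-4})$.

Under GRH the sixth moments of the $N_{\chi_j}$ are bounded (\cite[Theorem 1.4]{BFM1}, as quoted in \cite[Section 1]{BFM2}). Since $f\le\eta^2|N_{\chi_1}|^4$, the bound \eqref{eq:key} then holds for every $\psi=\chi_j$, and we may take $\mathcal X$ empty.

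Suppose now that \eqref{eq:key} holds for one of $\chi_2,\chi_3,\chi_4$. The Cauchy--Schwarz inequality and the fourth moments of the other two factors give $\av{|F|\one_{|N_{\chi_1}|>1/\eta}}\ll\eta$. Where $|N_{\chi_1}|\le1/\eta$, we use H\"older's inequality and the fourth moments of $N_{\chi_2},N_{\chi_3},N_{\chi_4}$. Thus, for every set $\mathcal A$ of characters,
\begin{equation}\label{eq:UI}
\av{|F|\one_{\mathcal A}}\ll\eta+\eta^{-1}(|\mathcal A|/q)^{1/4}.
\end{equation}

For $\mathcal A=\bigcup_j\mathcal B_{\chi_j}$ the right-hand side is $\ll\eta+(\eta T)^{-1}\ll\eta$. By H\"older's inequality, the characters with some $|N_{\chi_j}|<T^{-4}$ contribute $O(T^{-4})$ to $\av{|F|}$. Hence $\av{|F|\one_{\mathcal B}}\ll\eta$. Proposition \ref{prop:cf} and Lemma \ref{lem:fourier} now give
\begin{equation}\label{eq:final}
\av{F\one_{\mathcal S(U)}}=\gamma(U)+O(\eta+\delta).
\end{equation}
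Dividing by $\av F=1+O(T^{-5})$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:many}}
For $0\le j\le r$ put
\[
G_j=\prod_{i\le j}N_{\chi_i}\one_{|N_{\chi_i}|\le T},\qquad H_j=\prod_{i\le j}\min\big(Y_{\chi_i},T^{2^i}\big).
\]
Then $1+|G_j|^2\ll H_j\le T^{2^{j+1}-2}$. We show by induction that $(G_j,H_j)$ satisfies \eqref{eq:hyp} in dimension $j$, with $\rho=\rho_{\chi_1}\cdots\rho_{\chi_j}$. The case $j=0$ is trivial.

Assume the claim for some $j<r$. Let $\tau=T^{-2^{r+2}}$, and consider the points $(\mathbf u,u)\in[-1,1]^j\times[-1,1]$ with all coordinates in $\tau\mathbb Z$. At each of them, apply \eqref{eq:besselN} with $f=G_j\uP$ and \eqref{eq:besselY} with $f=H_j\uP$. Let $\mathcal X_q(\chi_1,\ldots,\chi_j)$ be the union of the exceptional sets. It has $O(\tau^{-j-3})$ elements, and it is empty when $j=0$.

Let $\psi=\chi_{j+1}$ lie outside this set. Then the pair $(G_jN_\psi,H_jY_\psi)$ satisfies \eqref{eq:hyp} at all of the chosen points. At the origin this gives $\av{H_jY_\psi}\ll1$. Consequently
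\[
\|G_jN_\psi-G_{j+1}\|_1\ll\frac{\av{H_jY_\psi}}T\ll\frac1T,\qquad
\|H_jY_\psi-H_{j+1}\|_1\le\frac{\av{Y_\psi^2}}{T^2}\ll\frac1{T^2}.
\]
So $(G_{j+1},H_{j+1})$ satisfies \eqref{eq:hyp} at the same points. Since $\|P_{\chi_i}\|_2\ll\sqrt T$, the averages and main terms in \eqref{eq:hyp} have first derivatives $O(T^{2^{r+1}})$. The estimates therefore extend to the whole cube, which completes the induction.

Now $G=G_r$, so $\av G=1+O(1/T)$ and $\|G\|_2^2\ll\av{H_r}\ll1$. By the Cauchy--Schwarz inequality, the sets $\mathcal B_{\chi_j}$ contribute $O(T^{-2})$ to $\av{|G|}$. Where some $|N_{\chi_j}|<T^{-4}$ we have $|G|\ll T^{-4}H_r$. Hence $\av{|G|\one_{\mathcal B}}\ll T^{-2}$, and Lemma \ref{lem:fourier} proves the theorem. \qed

\section{Proof of Corollary \ref{cor:four} and Corollary \ref{cor:many}}\label{sec:cors}

For Corollary \ref{cor:four}, take $U=(c\sqrt2,\infty)^4$ or $U=(-\infty,-c\sqrt2)^4$. Both have the same Gaussian measure $\gamma>0$, which depends only on $c$. Let $\eta$ be a sufficiently small constant multiple of $\gamma$. All but $O(\eta^{-12})$ admissible quadruples beginning with $\chi_1$ satisfy \eqref{eq:UI} and \eqref{eq:final}. For these, and for large $q$,
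\[
\frac\gamma2\le\av{|F|\one_{\mathcal S(U)}}\le\frac\gamma4+O\Big(\eta^{-1}\big(|\mathcal S(U)|/q\big)^{1/4}\Big).
\]
Thus $|\mathcal S(U)|\gg\gamma^8q$, as required.

For Corollary \ref{cor:many}, suppose that $\gamma(U)\ge C_r\delta$ with $C_r$ large. Lemma \ref{lem:fourier} and the bound $\av{|G|\one_{\mathcal B}}\ll T^{-2}$ give
\[
\Big|\av{G\one_{\mathcal S(U)\setminus\mathcal B}}\Big|\ge\half\gamma(U),\qquad
\av{|G|^2\one_{\mathcal S(U)\setminus\mathcal B}}\ll\av{H_r\one_{\mathcal S(U)\setminus\mathcal B}}\ll\gamma(U).
\]
The Cauchy--Schwarz inequality now gives $|\mathcal S(U)|\gg q\,\gamma(U)$. \qed

\end{document}
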